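# Yamabe Invariants of Manifolds with Abelian Fundamental Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed manifold of dimension at least 5 has non-negative Yamabe invariant if its fundamental group is abelian, or finite with abelian Sylow subgroups, and if the manifold is spin or has non-spin universal cover. This extends a theorem of Botvinnik and Rosenberg from groups of odd order to groups of any order.

## 1 Introduction

Petean [Pe] proved that closed simply connected manifolds of dimension $n\ge5$ have non-negative Yamabe invariant
$$Y(M)=\sup_{C}\ \inf_{g\in C}\ \mathrm{vol}(g)^{\frac{2-n}{n}}\int_M \mathrm{Sc}_g\,d\mathrm{vol}_g,$$
where $C$ runs over the conformal classes on $M$. Let us say that a closed manifold is $\mathsf Y_{\ge0}$ if each of its components has $Y\geq 0$. Surgeries of codimension at least 3 preserve this property [PY], so it suffices to verify it on generators of bordism groups. Petean's theorem fails in dimension 4 [Le]. It also needs some condition on the fundamental group, since Gromov's integral scalar curvature inequality, whose proof was announced in [OAI], forces $Y<0$ when the simplicial volume is positive.

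Botvinnik and Rosenberg [BR] took up the problem of extending Petean's theorem to finite fundamental groups. Using Toda brackets of lens spaces, they solved it for groups of odd order with abelian Sylow subgroups. The prime 2 was left open. There, spin bordism classes are not controlled by ordinary homology, and to our knowledge geometric generators are not available for general abelian 2-groups. Special groups are treated in work on positive scalar curvature, see [BGS] for groups with periodic cohomology and [Jo] for elementary abelian 2-groups.

Here we remove the restriction to odd order. We show in Theorem 5.1 that $Y(M)\ge0$ if $\dim M\geq5$, if $\pi_1(M)$ is abelian or is finite with abelian Sylow subgroups, and if $M$ is spin or has non-spin universal cover. In the latter case $M$ need not be orientable. The theorem also covers orientable manifolds whose second Stiefel–Whitney class vanishes on integral homology.

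The proof does not compute the bordism groups of an abelian group $A$. We map $BA$ to the classifying space of a torus, where torsion classes are represented by fibre bundles. A bordism to such a bundle lifts back to $BA$ once some codimension 2 submanifolds are removed, and the new boundary carries commuting local torus actions, see Proposition 3.5. At the prime 2, the bundles are supplied by theorems of Stolz [St] and Gromov–Hanke [GH]. For a single cyclic group, the circle bundle $B\mathbb Z/m\to\mathbb CP^\infty$ is a familiar tool, compare [BGS].

Two kinds of manifolds with spin universal cover are not covered by our argument. We return to them in Section 6.

## 2 Twisted bordism and the Yamabe invariant

**Definition 2.1.** Let $\xi$ be a real vector bundle of rank $k$ over a CW complex $X$, and let $H\in\{\mathrm{SO},\mathrm{Spin}\}$. We write $\Omega^H_n(X;\xi)$ for the bordism group of closed $n$-manifolds $N$ with a map $f\colon N\to X$ and an $H$-structure on $TN\oplus f^*\xi$. By transversality,
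$$\Omega^H_n(X;\xi)\cong\widetilde\Omega^H_{n+k}(\mathrm{Th}\,\xi).$$
Let $\Omega^{H,+}_n(X;\xi)$ be the subgroup of classes with a $\mathsf Y_{\ge0}$ representative.

These subgroups are preserved by maps of pairs $(X,\xi)$. For $X=B\pi$ we consider three types of twists:

- **(O)** $H=\mathrm{SO}$ and $\xi=0$;
- **(N)** $H=\mathrm{SO}$ and $\xi$ is a non-trivial real line bundle;
- **(S)** $H=\mathrm{Spin}$ and $\xi$ is a complex line bundle whose Chern class is torsion.

**Remark 2.2.** Let $M$ be closed and connected, and let $\pi=\pi_1(M)$.

(a) If the universal cover of $M$ is non-spin, then $M$ has a structure of type (O) or (N), with $w_1(\xi)=w_1(M)$.

(b) Suppose that $M$ is orientable and that $w_2(M)$ vanishes on $H_2(M;\mathbb Z)$. By the universal coefficient theorem, $w_2(M)$ is the reduction of a torsion class in $H^2(M;\mathbb Z)$, and such classes are pulled back from torsion classes on $B\pi$. Hence $M$ has a structure of type (S).

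In both cases the structure map $M\to B\pi\times BH$ is 2-connected.

**Proposition 2.3.** *Let $M$ be as in Remark 2.2 (a) or (b), with $n=\dim M\ge5$, and assume that $B\pi$ has finite skeleta. If $[M]\in\Omega^{H,+}_n(B\pi;\xi)$, then $Y(M)\ge0$.*

*Proof.* This is the usual bordism principle, compare [BR, RS]. Take a bordism $W$ from a non-empty $\mathsf Y_{\ge0}$ manifold $N$ to $M$. After surgeries in the interior, the pair $(W,M)$ is 2-connected. Thus $M$ is obtained from $N$ by surgeries of codimension at least 3. These preserve the property $\mathsf Y_{\geq0}$ by [GL, PY], see also [ADH]. ∎

## 3 $\mathcal T$-structures and the removal of divisors

We use the $\mathcal T$-structures of Cheeger and Gromov [CG], in a form which records an invariant map.

**Definition 3.1.** Let $\Phi\colon N\to Z$ be a smooth map from a closed manifold to a manifold. A *$\mathcal T$-structure over $\Phi$* consists of finitely many open sets $O_a\subset Z$ covering $\Phi(N)$, together with smooth actions of tori $T_a$ on $\Phi^{-1}(O_a)$, such that

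- each action preserves $\Phi$ and is non-trivial on every component of its domain;
- the actions of $T_a$ and $T_b$ commute on $\Phi^{-1}(O_a\cap O_b)$.

**Remark 3.2.**

(a) Choose finitely many components of the sets $\Phi^{-1}(O_a)$ that cover $N$, and divide by the kernels of the actions. This gives a $\mathcal T$-structure in the sense of Paternain and Petean. By [PP, Theorem A], $N$ then has metrics of sectional curvature $\ge-1$ and arbitrarily small volume. By Hölder's inequality, the Yamabe constant of a metric $g$ is at least $-\|\min(\mathrm{Sc}_g,0)\|_{L^{n/2}}$. So $N$ is $\mathsf Y_{\ge0}$ if $n=\dim N\geq3$.

(b) The sets $O_a$ can be shrunk, because the fixed set of a non-trivial torus action on a connected manifold is nowhere dense.

(c) After shrinking, all the actions are isometric for one metric on $N$. Indeed, choose open sets $O_a'$ with compact closures in $O_a$ which still cover $\Phi(N)$. A point $z\in\Phi(N)$ has a neighbourhood $U$ which lies in every $O_a$ with $z\in\overline{O_a'}$ and misses the remaining sets $O_b'$. Average a metric on $\Phi^{-1}(U)$ over these commuting tori $T_a$. Then glue the resulting metrics with a partition of unity pulled back from $Z$.

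**Example 3.3.** We call a smooth fibre bundle of closed manifolds $N\to V$ a *$\mathcal T$-bundle* if its fibre is connected and its structure group is a compact Lie group whose identity component is a torus acting non-trivially on the fibre.

This torus acts fibrewise over each trivializing open subset of $V$. On overlaps, two such actions differ by automorphisms of the torus, so they commute. Hence $N$ has a $\mathcal T$-structure over $N\to V\hookrightarrow Z$ for every embedding $V\hookrightarrow Z$.

We write $\mathscr S_n(X;\xi)\subset\Omega_n^H(X;\xi)$ for the subgroup generated by total spaces of $\mathcal T$-bundles $N\to V$ whose map to $X$ factors through $V$.

**Lemma 3.4.** *Let $W$ be a compact manifold with $\partial W=M\sqcup N$, let $\Phi\colon W\to Z$ be smooth, and let $L\to Z$ be a Hermitian line bundle. Suppose that $N$ has a $\mathcal T$-structure over $\Phi|_N$, and that $s_M$ is a nowhere vanishing section of $\Phi^*L$ over $M$.*

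*Then there are a compact submanifold $W'\subset W$ of codimension 0 with $\partial W'=M\sqcup N'$, and a smooth map $(\Phi_1,h)\colon W'\to Z\times\mathbb R$, such that*

1. *$s_M$ extends to a nowhere vanishing section over $W'$;*
2. *$\Phi_1$ is homotopic to $\Phi|_{W'}$ relative to $M$;*
3. *$N'$ has a $\mathcal T$-structure over $(\Phi_1,h)|_{N'}$.*

*Proof.* After a homotopy relative to $\partial W$, the map $\Phi$ is independent of the second coordinate on a collar $N\times[0,1]$. Finitely many sections of $L$ generate its fibres over $\Phi(N)$. By Sard's theorem, a generic linear combination $\sigma$ of them is such that $\sigma\circ\Phi$ is transverse to zero on $N$.

Choose a section $s$ of $\Phi^*L$ which is transverse to zero, equals $s_M$ on $M$, and equals $\sigma\circ\Phi$ on the collar. Its zero set $D$ is disjoint from $M$ and meets the collar in $\partial D\times[0,1]$. The derivative of $s$ identifies the normal bundle of $D$ with the Hermitian line bundle $\nu=\Phi^*L|_D$.

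Since $s|_N$ is pulled back from $Z$, the local actions preserve $\partial D$, and on $\nu|_{\partial D}$ they are given by
$$t\cdot(x,v)=(tx,v),\qquad v\in L_{\Phi(x)}.$$
In particular, they preserve lengths and commute with the circle action by scalar multiplication.

By Remark 3.2 (c), we may assume that the actions are isometric for a metric on $N$. Extend it to a metric on $W$ which is a product on the collar. For small $\delta>0$, the normal exponential map identifies the disc bundle $\nu_{\le3\delta}$ with a tubular neighbourhood of $D$, disjoint from $M$. Let $W'$ be the complement of $\nu_{<\delta}$, with its corner rounded. This gives (1).

Let $c\colon W\to W$ be the identity outside the tube, and let $c(v)=\rho(|v|)v$ inside it. Here $\rho\colon[0,3\delta]\to[0,1]$ is smooth, vanishes on $[0,2\delta]$ and equals 1 near $3\delta$. Put $\Phi_1=\Phi\circ c$. This gives (2).

Choose open sets $O_a'$ with compact closures in $O_a$ which cover $\Phi(N)$. For small $\delta$, each fibre of the tube in $N$ that meets $\Phi^{-1}(O_a')$ or $\Phi_1^{-1}(O_a')$ lies in $\Phi^{-1}(O_a)$. On these fibres the exponential map is $T_a$-equivariant. Hence $T_a$ acts on $N\cap\Phi_1^{-1}(O_a')$ and preserves $\Phi_1$.

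Let $E$ be the circle bundle of $\nu|_{\partial D}$. The manifold $N'$ consists of three parts.

- The outer part is $N\setminus\nu_{<2\delta}$. Here the tori $T_a$ act.
- The inner part is the circle bundle of radius $\delta$ over the part of $D$ outside the collar. Here scalar multiplication acts freely and preserves $\Phi_1$.
- The middle part joins these two across the rounded corner. It is a cylinder $E\times[0,3]$, on which $\Phi_1$ is the projection to $\partial D$ followed by $\Phi$. The tori and the circle act through the factor $E$, and they commute.

Let $h\colon N'\to[0,3]$ be a smooth function which is 0 on the outer part, is 3 on the inner part, and is a monotone function of the second coordinate on the cylinder. Extend $h$ to $W'$. Assign the torus $T_a$ to $O_a'\times(-\infty,2)$ and the circle to $Z\times(1,\infty)$. This is the $\mathcal T$-structure required in (3). ∎

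**Proposition 3.5.** *Let $X$ be a finite product of copies of $\mathbb CP^\infty$ and $\mathbb RP^\infty$, with a real vector bundle $\xi$ and Hermitian line bundles $L_1,\dots,L_r$. Let $p\colon\widehat X\to X$ be the fibre product of the unit circle bundles of the $L_i$. Let $n\geq 3$ and $x\in\Omega^H_n(\widehat X;p^*\xi)$.*

*If $p_*x\in\mathscr S_n(X;\xi)$, then $x\in\Omega^{H,+}_n(\widehat X;p^*\xi)$.*

*Proof.* Represent $x$ by $M\to\widehat X$. Choose a bordism $F\colon W\to X$ from $M$ to a disjoint union $N\to V$ of $\mathcal T$-bundles. We may assume that $F$ is a smooth map into a product $Z_0\subset X$ of finite-dimensional projective spaces, and that $F|_N$ factors through $V$.

Embed $V$ in some $\mathbb R^k$, and extend $N\to V\subset\mathbb R^k$ to $W$. Together with $F$, this gives a map $\Phi\colon W\to Z_0\times\mathbb R^k$. By Example 3.3, $N$ has a $\mathcal T$-structure over $\Phi|_N$.

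The lift of $F|_M$ to $\widehat X$ consists of unit sections of the bundles $F^*L_i|_M$. Apply Lemma 3.4 to $L_1,\dots,L_r$ in turn, each time with the bordism and the map produced by the preceding step. Property (2) identifies the pulled back line bundles, relative to $M$, at each step.

We obtain a codimension 0 submanifold of $W$ over which all $r$ sections extend without zeros. It is therefore a bordism over $\widehat X$, with the restricted $H$-structure. Its boundary consists of $M$ and a manifold with a $\mathcal T$-structure. Remark 3.2 (a) finishes the proof. ∎

## 4 Projective plane bundles

Let $u\colon\Omega^{\mathrm{SO}}_*\to H_*(-;\mathbb Z)$ and $\alpha\colon\Omega^{\mathrm{Spin}}_*\to ko_*$ be the usual orientations. We need the following two results.

**Proposition 4.1.** *Let $P$ be a CW complex.*

*(a) (Gromov–Hanke [GH, Proposition A.2].) Each class in $\ker u\subset\Omega_*^{\mathrm{SO}}(P)$ has an odd multiple represented by a $\mathbb CP^2$-bundle with structure group $K=\mathrm{SU}(3)\rtimes\mathbb Z/2$ over an oriented manifold, such that the map to $P$ factors through the base.*

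*(b) (Stolz [St, Theorem B].) The same holds for $\ker\alpha\subset\Omega_*^{\mathrm{Spin}}(P)$, with $\mathbb HP^2$-bundles with structure group $K=\mathrm{PSp}(3)$ over spin manifolds. Moreover, $\alpha$ is surjective after localization at 2.*

We also write $u$ and $\alpha$ for the induced maps on $\Omega_n^H(X;\xi)$. They take values in the reduced homology and the reduced $ko$-homology of $\mathrm{Th}\,\xi$.

**Corollary 4.2.** *Let $y\in\Omega^H_n(X;\xi)$. Assume that $u(y)=0$ if $H=\mathrm{SO}$, and that $\alpha(y)=0$ if $H=\mathrm{Spin}$. Then an odd multiple of $y$ lies in $\mathscr S_n(X;\xi)$.*

*Proof.* Apply Proposition 4.1 to $P=\mathrm{Th}\,\xi$. The base of the resulting bundle defines a class in $\Omega^H_*(P\times BK)$. Subtract its image under the retraction onto $\{*\}\times BK$. Since $y$ is a reduced class, this does not change the class of the total space.

Now make the base transverse to the zero section of $\xi$. We find that an odd multiple of $y$ is the total space of the projective plane bundle over a class in $\Omega^H_*(X\times BK;\xi)$.

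Let $\Gamma$ be the normalizer of a maximal torus of $K$. Then $\chi(K/\Gamma)=1$, so the transfer of Becker and Gottlieb [BG] shows that
$$\Omega^H_*(X\times B\Gamma;\xi)\longrightarrow\Omega^H_*(X\times BK;\xi)$$
is onto. We may therefore assume that the structure group is $\Gamma$. The bundle is then a $\mathcal T$-bundle. ∎

## 5 Abelian fundamental groups

**Theorem 5.1.** *Let $M$ be a closed connected manifold of dimension $n\ge5$. Suppose that, for every prime $p$, the group $\pi_1(M)$ has an abelian subgroup of finite index prime to $p$. Suppose also that one of the following conditions holds:*

- *the universal cover of $M$ is non-spin;*
- *$M$ is orientable and $w_2(M)$ vanishes on $H_2(M;\mathbb Z)$, for example $M$ is spin.*

*Then $Y(M)\ge0$.*

The hypothesis on the group holds for abelian groups and for finite groups with abelian Sylow subgroups. The main step of the proof is the following.

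**Proposition 5.2.** *Let $A$ be a finitely generated abelian group, let $\xi$ be a twist of type (O), (N) or (S) over $BA$, and let $n\ge5$. Then $\Omega^{H,+}_n(BA;\xi)=\Omega^H_n(BA;\xi)$.*

*Proof.* Write $A=C_1\times\dots\times C_r$, where $C_i$ is cyclic with generator $g_i$ and its order $m_i$ is a prime power or infinite.

In type (N), let $w\colon A\to\mathbb Z/2$ correspond to $w_1(\xi)$. We arrange that $w$ vanishes on $C_i$ for $i\ge2$. To do so, take as $C_1$ a factor of least order among those on which $w$ is non-trivial, and replace the generator $g_i$ of each other such factor by $g_i+g_1$.

Next we write each $BC_i$ as a circle bundle. Let $\lambda\to\mathbb CP^\infty$ and $\ell\to\mathbb RP^\infty$ be the tautological bundles. We use the following bases $X_i$ and line bundles $L_i$.

| factor | $X_i$ | $L_i$ |
|---|---|---|
| $m_i<\infty$, untwisted by $w$ | $\mathbb CP^\infty$ | $\lambda^{m_i}$ |
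| $m_i=\infty$, untwisted by $w$ | point | $\mathbb C$ |
| $C_1$ in type (N), $m_1=2$ | $\mathbb RP^\infty$ | none |
| $C_1$ in type (N), $4\le m_1<\infty$ | $\mathbb RP^\infty\times\mathbb CP^\infty$ | $\ell\otimes_{\mathbb R}\lambda^{m_1/2}$ |
| $C_1$ in type (N), $m_1=\infty$ | $\mathbb RP^\infty$ | $\ell\otimes_{\mathbb R}\mathbb C$ |

In the third row $BC_1=X_1$. In the other rows $BC_i$ is the unit circle bundle of $L_i$. For the fourth row, note that the character $(\varepsilon,z)\mapsto\varepsilon z^{m_1/2}$ of $\{\pm1\}\times S^1$ has cyclic kernel of order $m_1$.

Put $X=\prod X_i$. Then $p\colon BA\to X$ is of the form considered in Proposition 3.5. We have $X=BT$ in types (O) and (S), and $X=\mathbb RP^\infty\times BT$ in type (N), where $T$ is a torus. Let $t_i\in H^2(BT;\mathbb Z)$ be the Chern class of the copy of $\lambda$ belonging to $C_i$. The classes $p^*t_i$ are torsion, and they generate the torsion subgroup of $H^2(BA;\mathbb Z)$. So in each type $\xi$ is pulled back from a bundle over $X$, which we again call $\xi$. In type (N) this bundle is $\ell$.

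Let $x\in\Omega_n^H(BA;\xi)$, and abbreviate $\Omega^+=\Omega^{H,+}_n(BA;\xi)$. As in the proof of [GH, Theorem A.1], we treat the prime 2 and the odd primes separately. Since an odd number and a power of 2 are coprime, the following two assertions imply $x\in\Omega^+$.

**Assertion 5.3.** *For some $j\geq0$, we have $2^jx\in\Omega^+$.*

In type (N), the homology of $X$ with coefficients in $\mathbb Z[\frac12]$ twisted by $\ell$ vanishes. By the Atiyah–Hirzebruch spectral sequence, $p_*x$ is killed by a power of 2, and Proposition 3.5 applies.

In types (O) and (S), the forgetful map gives
$$\Omega_n^H(X;\xi)[\tfrac12]\cong\Omega_n^{\mathrm{SO}}(BT)[\tfrac12].$$
This group is torsion-free, so its elements are detected by characteristic numbers in the Pontryagin classes and the $t_i$. Since $\Omega_n^H[\frac12]\cong\Omega_n^{\mathrm{SO}}[\frac12]$, there are $j\geq 0$ and $z\in\Omega_n^H$ such that $z$ has the same Pontryagin numbers as $2^jx$. Regard $z$ as a class over $BA$ by a constant map.

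Numbers involving some $t_i$ vanish on every class over $BA$. Hence
$$p_*(2^jx-z)\ \text{ is killed by a power of } 2. \tag{5.1}$$
By Proposition 3.5, $2^{j'}(2^jx-z)\in\Omega^+$ for some $j'$. The class $z$ has a simply connected representative, so $z\in\Omega^+$ by [Pe]. This proves Assertion 5.3.

**Assertion 5.4.** *For some odd $k$, we have $kx\in\Omega^+$.*

By Proposition 3.5, it suffices to show that an odd multiple of $p_*x$ lies in $\mathscr S_n(X;\xi)$. We are free to change $x$ by an element of $\Omega^+$ first.

*Type (O).* The group $H_n(BT;\mathbb Z)$ is torsion-free, and $p$ induces the zero map on rational homology in positive degrees. Thus $u(p_*x)=0$, and Corollary 4.2 applies.

*Type (N).* Put $v=w_1(\ell)$. The twisted integral homology of $\mathbb RP^\infty$ is $\mathbb Z/2$ in even degrees and zero in odd degrees. By the Künneth theorem, $u(p_*x)$ is determined by the mod 2 numbers
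$$\langle v^{2j}t^J,\,p_*x\rangle,\qquad 2j+2|J|=n,$$
where $t^J=\prod t_i^{J_i}$.

Such a monomial vanishes on $BA$ if it involves a class $t_i$ with $m_i$ odd. It also vanishes if $j>0$ and $m_1>2$, because then $w$ lifts to $\mathbb Z/4$ and $p^*v^2=0$. Call the remaining monomials *admissible*. For each admissible monomial we construct a class in $\Omega^+$ on which it is non-zero and on which all the other monomials vanish.

For $e\ge1$, let $K_e\to S^1$ be the projective bundle of the sum of the Möbius bundle and $\mathbb R^{2e-1}$. It has dimension $2e$. Let $\theta\in H^1(K_e;\mathbb Z)$ be pulled back from a generator of $H^1(S^1;\mathbb Z)$, and let $a$ be the first Stiefel–Whitney class of the tautological line bundle. The projective bundle formulas give, mod 2,
$$w_1(K_e)=\theta,\qquad a^{2e}=\theta a^{2e-1}\ne0.$$
As the mapping torus of an involution, $K_e$ has a non-trivial circle action.

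Given an admissible monomial $v^{2j}t^J$, set
$$Q=\mathbb RP^{2j}\times\prod_{J_i>0}K_{J_i}.$$
Let $a_i$ and $\theta_i$ be the above classes of the factor $K_{J_i}$, and set them equal to zero if $J_i=0$. Let $b=w_1(\mathbb RP^{2j})$. Define a homomorphism $\pi_1(Q)\to A$ as follows.

- For $i\ge2$, the component in $C_i$ is $a_i$, followed by the inclusion $\mathbb Z/2\subset C_i$. It is zero if $J_i=0$.
- If $m_1=2$, the component in $C_1$ is $w_1(Q)$.
- If $m_1>2$, so that $j=0$, the component in $C_1$ is $(\sum_i\theta_i)g_1+a_1\frac{m_1}{2}g_1$. The second term is omitted if $J_1=0$, in particular if $m_1=\infty$.

In each case $w$ pulls back to $w_1(Q)$, so $Q$ defines a class in $\Omega^{\mathrm{SO}}_n(BA;\xi)$. This class lies in $\Omega^+$, because $Q$ has a non-trivial circle action.

Modulo 2, the class $t_i$ pulls back to $a_i^2$. For $i=1$ this uses that a character factoring through $\mathbb Z$ has zero Chern class. Furthermore, $v^2$ pulls back to $w_1(Q)^2=b^2$. Comparing degrees in each factor of $Q$, we see that $v^{2j}t^J$ is the only monomial which is non-zero on $Q$.

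After subtracting such classes from $x$, we have $u(p_*x)=0$. Corollary 4.2 applies.

*Type (S).* Represent $x$ by a manifold $N$. It is spin$^c$ with torsion determinant class, so $\hat A(N)$ is an integer by the index theorem. We first arrange that $\hat A(N)=0$, which is automatic unless $4\mid n$.

Let $B^8$ be one of Joyce's closed Ricci-flat spin manifolds with $\hat A(B^8)=1$ [Joy]. Ricci-flat manifolds are $\mathsf Y_{\ge0}$. If $n=8l$, we subtract a multiple of $(B^8)^l$. If $n=8l+4$ and $\hat A(N)$ is even, we subtract a multiple of $\mathrm{K3}\times(B^8)^l$.

If $n=8l+4$ and $\hat A(N)$ is odd, then $N$ is not spin. Hence $c_1(\xi)$ is not divisible by 2 over $BA$, and the corresponding character of the torsion subgroup of $A$ is not a square. It therefore takes the value $-1$ on some element $g$ of order 2.

An Enriques surface $E$ has fundamental group $\mathbb Z/2$, and $w_2(E)$ is the reduction of the non-zero torsion class in $H^2(E;\mathbb Z)$. Sending the generator of $\pi_1(E)$ to $g$ thus gives $E$ a structure of type (S). Since $E$ is Ricci-flat with $\hat A(E)=1$, we can subtract a multiple of $E\times(B^8)^l$.

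So assume that $\hat A(N)=0$, and put $y=p_*x$. By (5.1), a non-zero multiple of $y$ comes from a class in $\Omega^{\mathrm{Spin}}_n$ with vanishing $\hat A$-genus. Hence $\alpha(y)$ is a torsion class.

The space $\mathrm{Th}\,\xi$ has only even-dimensional cells, so its $ku$-homology is torsion-free. Wood's exact sequence
$$\widetilde{ko}_{n+1}(\mathrm{Th}\,\xi)\xrightarrow{\ \eta\ }\widetilde{ko}_{n+2}(\mathrm{Th}\,\xi)\longrightarrow\widetilde{ku}_{n+2}(\mathrm{Th}\,\xi)$$
shows that $\alpha(y)$ is a multiple of $\eta$. By the surjectivity in Proposition 4.1 (b), there are an odd $k$ and a class $y'\in\Omega^{\mathrm{Spin}}_{n-1}(X;\xi)$ with
$$\alpha(ky-\eta y')=0.$$
By Corollary 4.2, an odd multiple of $ky-\eta y'$ lies in $\mathscr S_n(X;\xi)$. The class $\eta y'$ lies there as well, since it is represented by a trivial circle bundle. This proves Assertion 5.4, and with it Proposition 5.2. ∎

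*Proof of Theorem 5.1.* The group $\pi=\pi_1(M)$ is finitely generated and virtually abelian, so $B\pi$ has finite skeleta. Choose the twist $\xi$ as in Remark 2.2. We reduce to abelian subgroups by a transfer argument, as in [KS, BR].

Let $p$ be a prime, and let $A<\pi$ be abelian of finite index $d$ prime to $p$. Consider the transfer followed by the induced map,
$$\Omega_n^H(B\pi;\xi)\longrightarrow\Omega_n^H(BA;\xi)\longrightarrow\Omega_n^H(B\pi;\xi).$$
The composite is multiplication by $d$ on the $E^2$-term of the Atiyah–Hirzebruch spectral sequence. So the second map is onto after localization at $p$.

The restriction of $\xi$ to $BA$ again has one of our three types; if a real line bundle becomes trivial, we are in type (O). By Proposition 5.2, the image of the second map lies in $\Omega_n^{H,+}(B\pi;\xi)$. Thus the quotient $\Omega_n^H(B\pi;\xi)/\Omega_n^{H,+}(B\pi;\xi)$ vanishes at every prime, and hence is zero. Proposition 2.3 now gives $Y(M)\ge0$. ∎

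Recall that $Y(M)>0$ if and only if $M$ admits a metric of positive scalar curvature. So each obstruction to such metrics now determines the Yamabe invariant.

**Corollary 5.5.** *If a manifold as in Theorem 5.1 admits no metric of positive scalar curvature, then its Yamabe invariant is zero.*

**Example 5.6.**

(a) The hypothesis on the group holds for all finite groups of cube-free order, such as $A_5$. It also holds for $\mathrm{PSL}_2(q)$ with $q$ even or $q\equiv\pm3\pmod 8$, for the Janko group $J_1$, and for products of these groups with finitely generated abelian groups.

(b) Let $\pi$ be finite with abelian Sylow subgroups and with $H_2(\pi;\mathbb Z)$ of odd order, for instance a finite cyclic group. Then every closed orientable manifold $M$ of dimension at least 5 with fundamental group $\pi$ has $Y(M)\ge0$. Indeed, if the universal cover is spin, then $w_2(M)$ is pulled back from $B\pi$ and so vanishes on $H_2(M;\mathbb Z)$.

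(c) A closed spin manifold of dimension at least 5 with abelian fundamental group and non-zero Rosenberg index has Yamabe invariant zero.

## 6 Two questions

For abelian fundamental groups, Theorem 5.1 leaves out two kinds of manifolds, both with spin universal cover.

**Question 6.1.** Let $M$ be closed and non-orientable, of dimension at least 5, with abelian fundamental group and spin universal cover. Is $Y(M)\ge0$?

**Question 6.2.** Does the same hold if $M$ is orientable and $w_2(M)$ is non-zero on $H_2(M;\mathbb Z)$?

Proposition 3.5 still applies if enough factors $\mathbb RP^\infty$ are kept in $X$ to carry the twist. What is lost is the absence of torsion in $\widetilde{ku}_*(\mathrm{Th}\,\xi)$, which we used in type (S) of Assertion 5.4.
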